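\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Uniform positivity of the diffusion coefficient and trend to
equilibrium for a nonlinear relativistic Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the spatially homogeneous form of Calogero's nonlinear
relativistic Fokker--Planck equation. We prove global well-posedness for
every initial probability density, with no moment assumption, and we
determine the infimum over all times of the scalar diffusion coefficient
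up to absolute constants. This infimum is always positive, which settles
a problem posed by Calogero. For all data of finite energy $E$, we show
that the energy tails are uniformly integrable on the whole time
half-line. Finally, we prove convergence to equilibrium in two cases: for
all data whose energy-momentum $(E,P)$ has $E^2-|P|^2-1$ below an absolute
threshold, and for even or axisymmetric data with $P=0$ and arbitrary
energy.
\end{abstract}

%===========================================================
\section{Introduction}
%===========================================================

Calogero~\cite{C1} proposed a Lorentz invariant kinetic diffusion model
that conserves particle number, energy and momentum, and in~\cite{C2} he
solved the Cauchy problem for its spatially homogeneous version. This
paper deals with the behavior of the solutions for large times. The
equation is
\begin{equation}\label{PDE}
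\partial_tG=\Phi_G\nabla_p\cdot(D\nabla_pG)+\nabla_p\cdot(W_GG),
\end{equation}
where $G(t,\cdot)$ is a probability density on $\R^3$. With
$\langle p\rangle=\sqrt{1+|p|^2}$, $v=p/\langle p\rangle$ and a constant
$\mu>0$, the coefficients are
\[
D=\frac{I+p\otimes p}{\langle p\rangle},\qquad
j_G=\int vG\,dp,\qquad \beta_G=\langle p\rangle-j_G\cdot p,
\]
\[
\Phi_G=\frac\mu3\left[1-\int\frac{G}{\langle p\rangle\beta_G}\,dp\right],
\qquad
W_G=\mu\left(v-\frac{j_G}{\langle p\rangle\beta_G}\right).
\]
The energy, momentum and energy tail of $G$ are
\[
E=\int\langle p\rangle G\,dp,\qquad P=\int pG\,dp,\qquad
\cT_R(G)=\int_{\langle p\rangle>R}\langle p\rangle G\,dp .
\]

For data of finite energy, Theorems~1 and~2 of~\cite{C2} give a unique
global weak solution. It is smooth and positive for $t>0$, it conserves
$(E,P)$, and
\begin{equation}\label{oldbound}
\Phi_G(t)\geq\frac{9\mu}{8R^2}
\left(\frac{\Delta}{4E}-\cT_R(G(t))\right)_+^2,
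\qquad \Delta:=E^2-|P|^2-1>0,\quad R>1.
\end{equation}
The tails are controlled there on bounded time intervals, and hence so is
$1/\Phi_G$. Bounds for all time are obtained in~\cite[Theorem~3]{C2} for
even data: for $1/\Phi_G$ at any finite energy, and for the tails when
$E<2$. Whether $\inf_t\Phi_G>0$ for general data, and whether solutions
converge, are stated there as open problems.

Our first result solves the first of these problems in sharp form, and
removes the assumption of finite energy. Put
$[p,q]=\langle p\rangle\langle q\rangle-p\cdot q\geq1$ and
\[
Z_q(G)=\int([p,q]-1)\min\left\{1,\frac{\langle q\rangle}{\langle p\rangle}\right\}G(p)\,dp,
\qquad
\cV(G)=\min\Big\{1,\inf_{q\in\R^3}Z_q(G)\Big\}.
\]
Thus, $Z_q$ is a truncated kinetic energy, as seen by an observer with
momentum $q$.

\begin{theorem}[Global well-posedness and uniform positivity]\label{thm1}
For every probability density $G_0\in L^1(\R^3)$, equation~\eqref{PDE}
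has a unique global weak solution $G\in C([0,\infty);L^1(\R^3))$ with
initial data $G_0$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{twosided}
c\,\mu\,\cV(G_0)\leq\inf_{t\geq0}\Phi_G(t)\leq C\mu\,\cV(G_0).
\end{equation}
Moreover,
\begin{equation}\label{Vpositive}
\cV(G_0)\geq\frac1{16}\iint\bigl(1-[p,q]^{-2}\bigr)G_0(p)G_0(q)\,dp\,dq>0 .
\end{equation}
\end{theorem}

The proof shows that $Z_q$ can never drop by more than a fixed factor once
it is small. We fix a final time and cut off the conserved energy at a
scale which grows as one moves backward from that time. The flux through
this moving cutoff is integrable in time.

The second result excludes any escape of energy to infinity. We write
$L^1_1=L^1(\R^3,\langle p\rangle\,dp)$.

\begin{theorem}[Uniform integrability of the energy tails]\label{thm2}
Let $G_0$ have finite energy $E$, and set $\eta=1/(24E^2)$. There is a
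constant $C_E$, depending only on $E$, such that for all $R>1$
\begin{align}
\sup_{t\geq0}\cT_R(G(t))&\leq
C_E\int\langle p\rangle\min\{1,(\langle p\rangle/R)^\eta\}\,G_0\,dp,
\label{tail1}\\
\limsup_{t\to\infty}\cT_R(G(t))&\leq C_ER^{-\eta}.\label{tail2}
\end{align}
In particular, $\sup_{t\geq0}\cT_R(G(t))\to0$ as $R\to\infty$. The orbit
$\{G(t)\}_{t\geq0}$ is relatively compact in $L^1_1$.
\end{theorem}

By~\eqref{oldbound} and~\eqref{tail2}, $\liminf_{t\to\infty}\Phi_G$ has a
positive lower bound depending only on $E$, $P$ and $\mu$. The main point
of the proof is that energy conservation keeps the time averages of
$\Phi_G$ strictly below the critical value $\mu/4$.

Our third result concerns the equilibria found in~\cite{C1}. These are the
probability densities
\[
M_{\alpha,y}(p)=\mathrm{const}\cdot(\langle p\rangle-y\cdot p)^{-\alpha},
\qquad \alpha>3,\quad |y|<1,
\]
for which $\Phi=\mu/\alpha$ and $j=y$. Exactly one of them has a given
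energy-momentum (Lemma~\ref{equilibria}).

\begin{theorem}[Convergence to equilibrium]\label{thm3}
There is an absolute constant $\Delta_0>0$ with the following property.
Let $G_0$ have finite energy, and let $M$ be the equilibrium with the same
energy-momentum $(E,P)$. Assume that either
\begin{itemize}
\item[(a)] $E^2-|P|^2-1\leq\Delta_0$; or
\item[(b)] $P=0$, and $G_0$ is invariant under some orthogonal map which
is neither the identity nor a reflection in a plane.
\end{itemize}
Then $G(t)\to M$ in $L^1_1$ as $t\to\infty$.
\end{theorem}

Case (a) requires no symmetry, no bound on $|P|$ and no finite entropy; it
is proved by an entropy estimate on the $\omega$-limit set. Case (b)
includes all even data and all axisymmetric data with $P=0$; it is proved
by means of a renewal equation for $j_G$.

Theorem~\ref{thm3} solves the second problem of~\cite{C2} only in part.
We have not been able to prove convergence for all data of finite energy,
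and we obtain no rate.

For linear relativistic diffusions with exponentially decaying equilibria,
convergence is studied in~\cite{Angst,C0}. In the Newtonian analogue
of~\eqref{PDE}, the conservation laws freeze the coefficients and the
equation becomes linear~\cite{KL}. Some of our tools come from elsewhere.
The stochastic representation and the fixed point on the coefficients are
those of~\cite{C2}, which is also the source of the idea of comparing
particle energy distributions when $j_G=0$. Time dependent Lyapunov
functions are standard in the theory of subgeometric
ergodicity~\cite{DFG}, and the absorption of oscillations by a bounded
corrector is the classical perturbed test function method.

%===========================================================
\section{Preliminaries}
%===========================================================

After rescaling time we may assume $\mu=1$. We write $z=\langle p\rangle$,
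$\phi=\Phi_G$, $j=j_G$, $\beta=\beta_G$ and $\kappa=1-3\phi$. The constants
$c,C>0$ are absolute unless otherwise indicated. As in~\cite{C2}, a weak
solution is an $L^1$-continuous curve of probability densities which
satisfies the Cauchy problem against test functions in
$C_c^\infty([0,T)\times\R^3)$.

By~\cite[Lemmas~6 and~7]{C2} and their proofs, every probability density
satisfies
\begin{equation}\label{basic}
1-|j|^2\geq\int z^{-2}G\,dp,\qquad \frac1{2z}\leq\beta\leq2z,\qquad
0<\phi\leq\frac13 .
\end{equation}
If $E<\infty$, then $1-|j|^2\geq E^{-2}$ and $\kappa\geq E^{-2}$.

Throughout, $\chi$ is a smooth nonincreasing function with $\chi=1$ on
$[0,1]$ and $\chi=0$ on $[2,\infty)$.

%===========================================================
\subsection{The frozen equation}
%===========================================================

Given continuous functions $\phi(t)>0$ and $j(t)$ with $|j|<1$, put
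$\beta=z-j\cdot p$ and
\[
Lf=\phi\,\nabla_p\cdot(D\nabla_pf)-\Big(v-\frac{j}{z\beta}\Big)\cdot\nabla_pf .
\]
For functions of $z$,
\begin{equation}\label{Lradial}
LF(z)=\phi\,(z-z^{-1})F''+F'\,Lz,\qquad Lz=3\phi-1+\frac1{z\beta}.
\end{equation}

We use the following facts from~\cite[Lemma~13 and Theorem~14]{C2}. The
operator $L$ generates a diffusion $X_t$, given by a stochastic
differential equation whose coefficients have bounded $p$-derivatives of
every positive order. Densities are propagated by positive $L^1$
contractions $U(t,s)$. The curve $U(t,0)G_0$ is a weak solution of the
frozen equation $\partial_tG=L^*G$; by density this holds for all
probability densities $G_0$.

If $f$ has bounded derivatives of every positive order, then
$\psi(s,p)=\E_{s,p}f(X_t)$ is a $C^{1,2}$ solution of
$(\partial_s+L)\psi=0$, with gradient bounded on bounded time
intervals~\cite{Kunita}. Also, if $W\geq0$ is $C^{1,2}$ and
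$(\partial_t+L)W\leq m(t)$ with $m\geq0$, then It\^o's formula and Fatou's
lemma give
\begin{equation}\label{super}
\E_{s,p}W(t,X_t)\leq W(s,p)+\int_s^tm(t')\,dt' .
\end{equation}

\begin{lemma}\label{test}
Let $G$ be a weak solution of the frozen equation, and let
$\psi\in C^{1,2}$ satisfy $|\psi|+|p\cdot\nabla_p\psi|\leq Cz$. Assume that
$(\partial_t+L)\psi$ is bounded, and that either $\psi$ or the energy of
$G$ is bounded. Then
\[
\frac d{dt}\int\psi G\,dp=\int G\,(\partial_t+L)\psi\,dp .
\]
Consequently, $G(t)=U(t,0)G(0)$.
\end{lemma}

\begin{proof}
The identity holds for $\chi_R\psi$, where $\chi_R=\chi(z/R)$;
see~\cite[Lemma~5]{C2}. Since $D\nabla_pz=p$,
\[
L(\chi_R\psi)-\chi_RL\psi=\psi L\chi_R+2\phi R^{-1}\chi'(z/R)\,p\cdot\nabla_p\psi .
\]
By~\eqref{Lradial} this is bounded by a constant times
$\mathbf 1_{\{z\geq R\}}$, so we may let $R\to\infty$. For the last
assertion take $\psi=\E_{s,p}f(X_t)$ with $f\in C_c^\infty$.
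\end{proof}

%===========================================================
\subsection{Moving frames}
%===========================================================

We identify $\R^3$ with the hyperboloid $\Hy=\{(z,p)\}$. Its volume element
is $dp/z$, and its distance $d$ satisfies $\cosh d(p,q)=[p,q]$. Let
$\Delta_\Hy$ be the Laplace--Beltrami operator, and let $\Gamma(f,g)$ be the
scalar product of the hyperbolic gradients. Then
\[
L=z^{-1}\cL,\qquad \cL f=\phi\,\Delta_\Hy f-\Gamma(\log\beta,f).
\]
For linear functions $l=l_0z-\vec l\cdot p$ and $l'=l_0'z-\vec l\,'\cdot p$,
\begin{equation}\label{linear}
\Delta_\Hy l=3l,\qquad \Gamma(l,l')=ll'-(l_0l_0'-\vec l\cdot\vec l\,').
\end{equation}

Fix $q\in\R^3$ and a Lorentz transformation taking $(\langle q\rangle,q)$
to $(1,0)$. Denote by $(x,k)$ the image of $(z,p)$, so that $x=[p,q]$. The
image of $(1,j)$ is a multiple of a vector $(1,a)$ with $|a|<1$. Set
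\[
\xi=x-1,\qquad \rho=\frac{|k|}x=\tanh d(p,q),\qquad b=x-a\cdot k,\qquad
w=\frac z{\langle q\rangle}=x+y\cdot k,
\]
where $y$ is a constant vector with $|y|<1$. The function $b$ is a
$p$-independent multiple of $\beta$. Both $b$ and $w$ lie in $[1/(2x),2x]$.

In this frame we use the time $s=t/\langle q\rangle$, with primes denoting
$d/ds$, and the measure $d\nu=G\,dp/w$. The generator is then $w^{-1}\cL$,
and Lemma~\ref{test} reads
\[
\Big(\int\psi G\,dp\Big)'=\int(w\partial_s+\cL)\psi\,d\nu .
\]
From~\eqref{linear} we get
\begin{equation}\label{Lxw}
\cL x=-\kappa x+\frac1b,\qquad \cL w=-\kappa w+\frac{1+a\cdot y}b,
\end{equation}
\[
\Gamma(x,x)=x^2-1,\qquad\Gamma(x,w)=xw-1,\qquad\Gamma(w,w)=w^2-(1-|y|^2).
\]
The gradients of $\log x$, $\log w$ and $\log b$ have length at most one,
so $|\cL x|\leq2x$ and $|\cL w|\leq2w$.

The definitions of $j_G$ and $\Phi_G$ become
\begin{equation}\label{consist}
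Na=\int k\,d\nu,\qquad 3\phi N=\int\Big(x-\frac1b\Big)d\nu,
\qquad\text{where } N=\int x\,d\nu\geq\frac12 .
\end{equation}
In particular, $\int\cL x\,d\nu=0$. Finally, we put
\[
Y=\int\rho^2G\,dp,\qquad Z=Z_q(G)=\int\xi\min\{w,1\}\,d\nu,\qquad
\cD=\int(x-x^{-1})\,d\nu .
\]

\begin{lemma}\label{frame}
For every probability density $G$ and every $q$,
\begin{gather}
|b^{-1}-x^{-1}|\leq\tfrac12(x-x^{-1})+8|a|^2x,\label{bx}\\
Y\leq4Z,\qquad |a|\leq\sqrt Y+\sqrt{6\phi}.\label{aY}
\end{gather}
If $v(q)=j$, then $Z\leq3\phi$. Along every weak solution
of~\eqref{PDE}, $Y$ is $C^1$ and
\begin{equation}\label{heating}
\phi\leq Y'+23Y .
\end{equation}
\end{lemma}

\begin{proof}
If $|a|\leq1/2$, the left side of~\eqref{bx} is at most
$2|a||k|x^{-2}\leq|k|^2/(2x)+2|a|^2$. Otherwise it is at most
$2x\leq8|a|^2x$. The bound $Y\leq4Z$ follows from $\rho^2\leq2\xi/x$ and
$w\leq2x$.

Define $q_G$ by $v(q_G)=j$. In the frame $q=q_G$ we have $a=0$ and
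$N=\langle q\rangle^2(1-|j|^2)=1$. Hence $3\phi=\cD\geq Z$, and also
\[
3\phi=\int\rho^2\,\frac xw\,G\,dp\geq\frac12\int\tanh^2d(p,q_G)\,G\,dp .
\]
In a general frame, $|a|=\tanh d(q,q_G)\leq\rho+\tanh d(p,q_G)$ for every
$p$. Integration against $G$ gives~\eqref{aY}.

To prove~\eqref{heating}, use $\rho^2=1-x^{-2}$, \eqref{Lxw} and
$b^{-1}\geq x^{-1}+a\cdot k\,x^{-2}$. They give
\[
\cL\rho^2\geq6\phi x^{-4}-2x^{-2}\rho^2-2|a|x^{-4}\rho .
\]
Since $1/(2x)\leq1/w\leq2x$, $x^{-5}\geq1-\frac52\rho^2$ and $3\phi\leq1$,
we obtain
\[
Y'\geq3\phi-\tfrac{13}2Y-4|a|\sqrt Y .
\]
By~\eqref{aY}, $4|a|\sqrt Y\leq2\phi+16Y$, and~\eqref{heating} follows.
\end{proof}

%===========================================================
\subsection{Equilibria}
%===========================================================

According to~\cite[Section~3.2]{C1}, $M_{\alpha,y}$ has finite energy
exactly when $\alpha>4$, and then
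\begin{equation}\label{EP}
(E,P)=\frac{e(\alpha)\,(\alpha-1+|y|^2,\ \alpha y)}{(\alpha-1)\sqrt{1-|y|^2}},
\qquad
e(\alpha)=\frac{\Gamma(\frac\alpha2-2)\,\Gamma(\frac\alpha2)}
{\Gamma(\frac{\alpha-3}2)\,\Gamma(\frac{\alpha-1}2)} .
\end{equation}
Here $\Gamma$ is Euler's function. By Stirling's formula,
$e(\alpha)=1+O(1/\alpha)$ as $\alpha\to\infty$.

\begin{lemma}\label{equilibria}
If $E>\sqrt{1+|P|^2}$, exactly one $M_{\alpha,y}$ has energy-momentum
$(E,P)$. As $\Delta\to0$, its exponent $\alpha$ tends to infinity
uniformly in $P$.
\end{lemma}

\begin{proof}
By~\eqref{EP},
\[
\frac PE=\frac{\alpha y}{\alpha-1+|y|^2},\qquad
1+\Delta=e(\alpha)^2\Big(1-\frac{|y|^2}{(\alpha-1)^2}\Big)=:m(\alpha,|y|).
\]
For each $\alpha>4$, the first equation has a unique solution $y(\alpha)$
in the unit ball. It is continuous, and $|y(\alpha)|$ is nondecreasing.

The digamma function $\psi$ satisfies $\psi''(u)\leq-u^{-2}$, so
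\[
(\log e)'(\alpha)=\frac12\int_0^{1/2}\!\!\int_0^{3/2}
\psi''\big(\tfrac\alpha2-2+u+u'\big)\,du'\,du\leq-\frac3{2\alpha^2}.
\]
For $|y|\leq1$ it follows that
\[
\tfrac12\partial_\alpha\log m\leq-\frac3{2\alpha^2}
+\frac1{\alpha(\alpha-1)(\alpha-2)}<0 .
\]
Since $m$ also decreases in $|y|$, the function $m(\alpha,|y(\alpha)|)$
decreases strictly from $\infty$ to $1$ on $(4,\infty)$. This proves
existence and uniqueness. The last assertion follows from
$1+\Delta\geq m(\alpha,1)$, because $m(\cdot,1)$ decreases strictly to $1$.
\end{proof}

Weighted Poincar\'e inequalities for Cauchy type measures on $\R^n$ are
studied in~\cite{BL}. We need a hyperbolic version, which follows from the
classical ground state representation.

\begin{lemma}\label{poincare}
Let $\alpha>4$, and let $\nu_0$ be a multiple of the measure
$x^{-\alpha}dp/z$. If $F$ is smooth, $F\in L^2(\nu_0)$ and $\bar F$ is its
mean, then
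\[
(\alpha-3)\int(F-\bar F)^2\,d\nu_0\leq\int\Gamma(F,F)\,d\nu_0 .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let
$\cL_0=\Delta_\Hy-\alpha\Gamma(\log x,\cdot)$. If $\psi$ is smooth and
positive in an open set $O$, and $u\in H^1_0(O,\nu_0)$, then
\begin{equation}\label{barta}
\int_O\Gamma(u,u)\,d\nu_0\geq-\int_Ou^2\,\frac{\cL_0\psi}\psi\,d\nu_0 .
\end{equation}
Write $F=F_0+F_\perp$, where $F_0$ is the average of $F$ on the spheres
$x=\mathrm{const}$. This splitting is orthogonal for both quadratic forms.

Let $u^2$ be the spherical average of $F_\perp^2$. The Poincar\'e
inequality on $\mathbb S^2$ gives
\[
\int\Gamma(F_\perp,F_\perp)\,d\nu_0\geq\int\bigl(\Gamma(u,u)+2|k|^{-2}u^2\bigr)d\nu_0 .
\]
Since $-\cL_0|k|=(\alpha-3-2|k|^{-2})|k|$, and a point has zero capacity,
\eqref{barta} bounds this from below by $(\alpha-3)\int F_\perp^2d\nu_0$.

Next, let $x_0=\sqrt{\alpha/(\alpha-3)}$. Then
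\[
-\cL_0(x-x_0)=(\alpha-3)(1+x_0/x)(x-x_0).
\]
Apply~\eqref{barta} on $\{x<x_0\}$ and on $\{x>x_0\}$, with
$\psi=|x-x_0|$ and $u=F_0-F_0(x_0)$. Adding the estimates proves the lemma
with $F_0(x_0)$ in place of $\bar F$, which is stronger.
\end{proof}

%===========================================================
\section{Proof of Theorem~\ref{thm1}}
%===========================================================

%===========================================================
\subsection{Positivity of the diffusion coefficient}
%===========================================================

Fix a frame $q$. For parameters $0\leq\sigma\leq1\leq\lambda$, which may
depend on $s$, let
\[
\theta=\frac{w(w+\sigma)}{(w+\lambda)^2},\qquad
\widehat Z=\int\xi\,(1-\theta)\,G\,dp .
\]
Since $\lambda/(w+\lambda)\leq1-\theta\leq2\lambda/(w+\lambda)$, we have
\begin{equation}\label{ZZ}
\tfrac12Z\leq\widehat Z\leq2\lambda Z .
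\end{equation}
The function $\xi(1-\theta)$ is bounded, because
$x/w\leq2\langle q\rangle^2$. Lemma~\ref{test} and $\int\cL x\,d\nu=0$
therefore give, for every weak solution,
\begin{equation}\label{Zprime}
\widehat Z'=-\int(w\partial_s+\cL)(\xi\theta)\,d\nu .
\end{equation}

\begin{lemma}\label{cutoff}
There is an absolute constant $C_1\geq1$ such that
\begin{align}
|\cL(\xi\theta)|&\leq C_1\theta\,(\xi+\phi+Y)&&\text{everywhere},\label{crude}\\
\cL(\xi\theta)&\leq\xi\theta\bigl[-\tfrac12+C_1(\phi+Y)\bigr]&&\text{where }w\geq4 .
\label{fine}
\end{align}
\end{lemma}

\begin{proof}
We have $0\leq w\theta_w\leq2\theta$, $w^2|\theta_{ww}|\leq8\theta$ and
\[
\cL(\xi\theta)=\theta\,\cL x+\xi\theta_w\,\cL w
+\phi\bigl[\xi\theta_{ww}\Gamma(w,w)+2\theta_w\Gamma(x,w)\bigr].
\]
The last term is at most $C\phi x\theta$ in absolute value.
By~\eqref{Lxw} and~\eqref{bx},
\begin{equation}\label{Lx}
\bigl|\cL x-3\phi x+(x-x^{-1})\bigr|\leq\tfrac12(x-x^{-1})+8|a|^2x .
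\end{equation}
Now~\eqref{crude} follows from $|\cL w|\leq2w$,
$\xi\leq x-x^{-1}\leq2\xi$ and $|a|^2\leq2Y+12\phi$.

Let $w\geq4$, so that $2\leq x\leq2\xi$. If $|a|\leq1/2$, then
$(1+a\cdot y)/b\leq3\leq w$, and $\cL w\leq3\phi w$. Otherwise
$\cL w\leq2w\leq8|a|^2w$. Together with~\eqref{Lx}, this
gives~\eqref{fine}.
\end{proof}

\begin{proposition}\label{persist}
Every weak solution on $[0,T]$ satisfies
\[
Z_q(G(t))\geq c\min\{1,Z_q(G_0)\},\qquad 0\leq t\leq T,\quad q\in\R^3 .
\]
Consequently, $\phi(t)\geq c\,\cV(G_0)$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\eps=\min\{Z(0),1/(800C_1)\}$, and suppose that $Z(s_1)<\eps$. Since
$Z$ is continuous, there is $s_0<s_1$ with $Z(s_0)=\eps$ and $Z\leq\eps$
on $[s_0,s_1]$. On this interval $Y\leq4\eps$. We take
\[
\sigma=2C_1(4\eps-Y)\in[0,1],\qquad \lambda=\lambda_0+\frac{s_1-s}8,
\]
where $\lambda_0\geq1$ will be chosen below. By~\eqref{heating},
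$\sigma'\leq-2C_1\phi+46C_1Y$. Hence
\[
w\partial_s\theta=\theta\Big[\frac{w\sigma'}{w+\sigma}+\frac{w}{4(w+\lambda)}\Big]
\leq\theta\Big[-\frac{2C_1\phi\,w}{w+\sigma}+46C_1Y+\frac14\Big].
\]
Where $w\geq4$, this and~\eqref{fine} give
\[
(w\partial_s+\cL)(\xi\theta)\leq\xi\theta\bigl[-\tfrac14+47C_1Y\bigr]\leq0 .
\]
Where $w\leq4$, we have $\theta\leq5w\lambda^{-2}$, and~\eqref{crude} gives
\[
(w\partial_s+\cL)(\xi\theta)\leq C\lambda^{-2}w\,(\xi+\phi+Y).
\]
Inserting these bounds in~\eqref{Zprime} and using~\eqref{heating} again,
we find
\[
\widehat Z'\geq-C\lambda^{-2}(Z+\phi+Y)\geq-C\lambda^{-2}(97\eps+Y').
\]
Now $\int_{s_0}^{s_1}\lambda^{-2}ds\leq8/\lambda_0$. Since $\lambda^{-2}$
is increasing and $Y\geq0$, integration by parts gives
$\int_{s_0}^{s_1}\lambda^{-2}Y'\,ds\leq4\eps/\lambda_0^2$.
By~\eqref{ZZ}, therefore,
\[
2\lambda_0Z(s_1)\geq\widehat Z(s_1)\geq\frac\eps2-\frac{C\eps}{\lambda_0}.
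\]
For a large absolute constant $\lambda_0$ we get
$Z(s_1)\geq\eps/(8\lambda_0)$, which proves the first assertion. For the
second, fix $t$, choose $q$ with $v(q)=j(t)$, and apply Lemma~\ref{frame}.
\end{proof}

Inequality~\eqref{Vpositive} follows from
$\tanh^2d(p,p')\leq2\rho(p)^2+2\rho(p')^2$ and $Y\leq4Z$.

%===========================================================
\subsection{Local existence and uniqueness}
%===========================================================

We adapt the fixed point argument of~\cite[Theorem~16]{C2}. That argument
needs finite energy because the noise depends on $\phi$. The time change
$\tau=\int_0^t\phi\,dt'$ removes this dependence: the frozen process
becomes
\begin{equation}\label{SDE}
dX=\Big[3v-\frac1\phi\Big(v-\frac j{z\beta}\Big)\Big](X)\,d\tau
+\sqrt2\,D^{1/2}(X)\,dB_\tau .
\end{equation}
Let $\vartheta_0=(\phi_0,j_0)=(\Phi_{G_0},j_{G_0})$. Let $\mathcal K$ be
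the set of continuous paths $\vartheta=(\phi,j)$ on $[0,\tau_0]$ with
\[
|\vartheta(\tau)-\vartheta_0|\leq\tfrac12\min\{\phi_0,1-|j_0|\}.
\]
For $\vartheta\in\mathcal K$, let $X^\vartheta$ solve~\eqref{SDE} with
initial density $G_0$. Let $H(\tau)$ be its density, and put
$\mathcal F\vartheta=(\Phi_H,j_H)$. In this subsection, constants depend
only on lower bounds for $\phi_0$ and $1-|j_0|$.

The integrands defining $j_H$ and $\Phi_H$ are $v$ and
$(1-|v|^2)/(1-j_H\cdot v)$. For $|j_H|\leq\gamma<1$ they are smooth
functions of $j_H$ and of $v$ in the closed unit ball. For such functions
$f$, both $\nabla_pf$ and $Lf$ are bounded. Applying Lemma~\ref{test}
first to $j_H$ and then to $\Phi_H$, we get
\begin{equation}\label{lip}
|\mathcal F\vartheta(\tau)-\mathcal F\vartheta(\tau')|\leq C|\tau-\tau'|
\end{equation}
for small $\tau_0$. Thus, $\mathcal F$ maps $\mathcal K$ into itself if
$\tau_0$ is small.

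The drift in~\eqref{SDE} is uniformly Lipschitz in $(X,\vartheta)$, and
$D^{1/2}$ is Lipschitz. Use the same initial variable and Brownian motion
for two paths $\vartheta,\tilde\vartheta$. It\^o's formula, localization
and Gronwall's inequality give
\[
|\mathcal F\vartheta-\mathcal F\tilde\vartheta|^2(\tau)
\leq C\,\E|X^\vartheta_\tau-X^{\tilde\vartheta}_\tau|^2
\leq C\int_0^\tau|\vartheta-\tilde\vartheta|^2d\tau' .
\]
No moment of $G_0$ is involved. Hence $\mathcal F$ is a contraction for
small $\tau_0$. Its fixed point yields a weak solution of~\eqref{PDE} in
the time $t=\int_0^\tau d\tau'/\phi$.

Conversely, any weak solution has continuous coefficients. By
Lemma~\ref{test}, it gives a fixed point of $\mathcal F$ on a short
interval. This proves local, and hence global, uniqueness.

%===========================================================
\subsection{Completion of the proof}
%===========================================================

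By~\eqref{Lradial} and~\eqref{basic}, $Lz^{-2}\geq-4z^{-2}$. Hence
\[
1-|j(t)|^2\geq e^{-4t}\int z^{-2}G_0\,dp .
\]
By Proposition~\ref{persist} and~\eqref{Vpositive}, $\phi$ is bounded away
from zero. On bounded intervals the local existence time is therefore
bounded from below, and the solution is global.

It remains to prove the upper bound in~\eqref{twosided}. Fix $q$, and take
$\sigma=0$ and $\lambda$ constant. Then $\theta\leq\min\{1,w/\lambda\}$.
From~\eqref{Zprime}, \eqref{crude} and~\eqref{heating},
\[
\widehat Z'\leq C_1\Big(Z+\frac{\phi+Y}\lambda\Big)\leq C\widehat Z+\frac{C_1}\lambda Y' .
\]
Choose $\lambda=16C_1$, integrate, and absorb the last term by means of
$Y\leq8\widehat Z$. Gronwall's inequality gives $\widehat Z\leq CZ(0)$ for
$0\leq s\leq1$. By~\eqref{heating},
\[
\inf\phi\leq\int_0^1\phi\,ds\leq CZ_q(G_0).
\]
Since $q$ is arbitrary and $\phi\leq1/3$, Theorem~\ref{thm1} is
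proved.\qed

%===========================================================
\section{Proof of Theorem~\ref{thm2}}
%===========================================================

From now on the energy is finite, and $\eta=1/(24E^2)$. In this section,
primes on functions of time denote $d/dt$.

%===========================================================
\subsection{Time averages of the diffusion coefficient}
%===========================================================

\begin{lemma}\label{average}
Along every solution with energy $E$ there is a $C^1$ function $\Psi(t)$
such that
\[
0\leq\Psi\leq C_E,\qquad \phi\leq\frac{1-\eta}4+\Psi' .
\]
\end{lemma}

\begin{proof}
For $2E\leq R\leq S$, set $f_R(z)=\int_1^zu\chi(u/R)\,du$ and
\[
F_R=\int f_R\,G\,dp\in[0,2R^2],\qquad
A_S=\int z\chi(z/S)\,G\,dp\in[\tfrac12,E].
\]
For $z\leq R$, \eqref{Lradial} and~\eqref{basic} give
\[
Lf_R=(4\phi-1)z+\frac1\beta-\frac\phi z\geq(4\phi-1)z+\frac1{6z}.
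\]
For $z>R$ we have $|Lf_R|\leq Cz\mathbf1_{\{z\leq2R\}}$. By Jensen's
inequality,
\[
\int_{z\leq R}z^{-1}G\,dp\geq\frac1E-\frac1R\geq\frac1{2E}.
\]
It follows that
\[
F_R'\geq(4\phi-1)A_S+\frac1{12E}-C\int_{R<z\leq2S}zG\,dp .
\]
Next, $|L(z-z\chi(z/S))|\leq C\mathbf1_{\{z\geq S\}}$. Energy conservation
then gives $|A_S'|\leq CE/S$. Hence
\[
\Big(\frac{F_R}{A_S}\Big)'\geq4\phi-1+2\eta
-C\int_{R<z\leq2S}zG\,dp-\frac{CER^2}S .
\]

Let $n$ be an integer, and put $R_1=2E$, $S_i=nR_i^2$ and $R_{i+1}=2S_i$.
The intervals $(R_i,2S_i]$ are disjoint, so the corresponding integrals add
up to at most $E$. The function
\[
\Psi=\frac1{4n}\sum_{i=1}^n\frac{F_{R_i}}{A_{S_i}}
\]
therefore satisfies $4\Psi'\geq4\phi-1+2\eta-CE/n$. Choose
$n\geq CE/\eta$.
\end{proof}

%===========================================================
\subsection{Propagation of energy tails}
%===========================================================

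For $1\leq\ell\leq r$ and $\lambda\geq0$, consider
$W=\zeta^r(\zeta+\lambda)^{\ell-r}$ on $\zeta>0$. The ratio
$\zeta W_\zeta/W$ is nonincreasing in $\zeta$, with values in $[\ell,r]$.
Hence
\begin{equation}\label{W}
W\leq\zeta W_\zeta\leq rW,\qquad \zeta W_{\zeta\zeta}\leq(r-1)W_\zeta .
\end{equation}

\begin{proposition}\label{moments}
Let $G$ be a solution with energy $E$. Let $X_t$ be the frozen process with
coefficients $(\Phi_G,j_G)$ or $(\Phi_G,0)$. For $\ell\in\{1,1+\eta\}$ and
$t_0\leq T$,
\[
\E_{t_0,p}\langle X_T\rangle^\ell\leq C_E\Big(1+\frac{z^{\ell+1}}{z+T-t_0}\Big).
\]
\end{proposition}

\begin{proof}
In both cases $\beta\geq z/(2E^2)$, so $Lz\leq3\phi-1+2E^2z^{-2}$. Take
$W$ as above, with
\[
r=2+2\eta,\qquad \lambda=\frac\eta8(T-t),\qquad
\zeta=z+(r+2)(\sup\Psi-\Psi(t)).
\]
Then $z\leq\zeta\leq z+C_E$. By Lemma~\ref{average},
\[
\partial_t\zeta\leq(r+2)\Big(\frac{1-\eta}4-\phi\Big)\leq1-\frac\eta2-(r+2)\phi .
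\]
By~\eqref{W} and $r-\ell\leq2$,
\[
\phi\,(z-z^{-1})W_{\zeta\zeta}\leq(r-1)\phi\,W_\zeta,\qquad
W_\lambda\lambda'\leq\frac\eta4W_\zeta .
\]
When these estimates are added, the terms containing $\phi$ cancel, and
\[
(\partial_t+L)W\leq W_\zeta\Big(\frac{2E^2}{z^2}-\frac\eta4\Big)
\leq C_E(1+T-t)^{\ell-r}.
\]
The last inequality holds because the bracket is negative for $z\geq C_E$.
Since $r-\ell\geq1+\eta$, the right side is integrable in $t$, uniformly in
$T$. Finally, $W\geq z^\ell$ at time $T$, and
$W\leq C_Ez^{\ell+1}/(z+T-t_0)$ at time $t_0$. Now apply~\eqref{super}.
\end{proof}

We have $\cT_R(G(t))=\int m_t(p)\,G_0(p)\,dp$, where
\[
m_t(p)=\E_{0,p}\bigl[\langle X_t\rangle\mathbf 1_{\{\langle X_t\rangle>R\}}\bigr]
\leq\min\bigl\{\E_{0,p}\langle X_t\rangle,\ R^{-\eta}\,\E_{0,p}\langle X_t\rangle^{1+\eta}\bigr\}.
\]
By Proposition~\ref{moments}, $m_t\leq C_Ez\min\{1,(z/R)^\eta\}$, and
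$\limsup_{t\to\infty}m_t\leq C_ER^{-\eta}$ pointwise. The first bound
proves~\eqref{tail1}. The second proves~\eqref{tail2}, by Fatou's lemma.

%===========================================================
\subsection{Compactness}
%===========================================================

\begin{lemma}\label{limit}
Every sequence $t_n\to\infty$ has a subsequence along which $G(t_n+\cdot)$
converges in $C_{\rm loc}(\R;L^1_1)$. The set $\Omega$ of all such limits
is compact and invariant under time translations. Each $H\in\Omega$ is a
smooth, positive and bounded solution of~\eqref{PDE} on $\R\times\R^3$,
with energy-momentum $(E,P)$ and $\Phi_H\geq c\,\cV(G_0)$.
\end{lemma}

\begin{proof}
We have $\phi\geq c\,\cV(G_0)$ and $1-|j|^2\geq E^{-2}$. As
in~\eqref{lip}, the coefficients are uniformly Lipschitz in time. Moser's
estimate bounds a nonnegative solution locally by its $L^1$ norm, and
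Schauder's estimates then bound its derivatives~\cite{Lieberman}. These
bounds are uniform for $t\geq1$. With~\eqref{tail1}, they make the family
of time translates relatively compact. The equation and the conservation
laws pass to the limit. Smoothness and positivity follow
from~\cite[Theorem~2]{C2}.

To bound $H$, write the equation on $\Hy$:
\[
z\,\partial_tH=\Phi_H\Delta_\Hy H+\mathrm{div}_\Hy(H\nabla_\Hy\log\beta_H).
\]
The gradients of $\log z$ and $\log\beta_H$ have length at most one. On the
unit hyperbolic ball around $p_0$, rescale time by $\langle p_0\rangle$.
The equation is then uniformly parabolic, with constants independent of
$p_0$. Since $H$ exists for all times and $\int H\,dp/z\leq1$, Moser's
estimate bounds $H(t,p_0)$ independently of $(t,p_0)$.
\end{proof}

By~\eqref{tail1}, $G$ is continuous with values in $L^1_1$. Together with
Lemma~\ref{limit}, this shows that the orbit is relatively compact, and
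completes the proof of Theorem~\ref{thm2}.\qed

%===========================================================
\section{Proof of Theorem~\ref{thm3}}
%===========================================================

By Lemma~\ref{limit}, it suffices to prove that $\Omega=\{M\}$. Note that
the densities $H(t)$, with $H\in\Omega$ and $t\in\R$, form a compact subset
of $L^1_1$.

%===========================================================
\subsection{Data with small $\Delta$}
%===========================================================

Write $M=M_{\alpha_0,y_0}$ and $\eps=1/\alpha_0$. By
Lemma~\ref{equilibria}, $\eps$ is as small as we wish if $\Delta_0$ is
small. Fix $H\in\Omega$. We work in the frame $q$ with $v(q)=y_0$, where
$M$ is a multiple of $x^{-\alpha_0}$. The quantities $\phi,a,\nu,Y,\dots$
now refer to $H$, and primes denote $d/ds$. By conservation
and~\eqref{EP},
\begin{equation}\label{small}
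Y\leq2\int\xi H\,dp=2(e(\alpha_0)-1)\leq C\eps .
\end{equation}

\medskip\noindent
{\it Step 1. The coefficients are small.}

We claim that, for all $s\in\R$,
\begin{equation}\label{coef}
\phi+|a|^2\leq C\eps .
\end{equation}
By~\eqref{consist}, \eqref{bx} and the Cauchy--Schwarz inequality,
\[
|a|^2\leq\cD/N,\qquad |3\phi N-\cD|\leq\tfrac12\cD+8|a|^2N,\qquad
\tfrac12\leq N\leq\cD+2 .
\]
Hence $\phi+|a|^2\leq C\cD$. Conversely, $\cD\leq C(\phi+|a|^2)$ whenever
$\phi+|a|^2$ is small.

Let $f=x/w$, so that $\cD=\int\rho^2fH\,dp$. Since $w\geq x(1-\rho)$, the
inequality $f\geq2$ implies $\rho\geq1/2$. Choose a smooth convex function
$\Theta$ with $\Theta=0$ on $[0,2]$ and $\Theta'=1$ on $[3,\infty)$, and
put $\Lambda=\int\Theta(f)H\,dp$. Then
\[
\Lambda\leq4\cD,\qquad \cD\leq4Y+4\Lambda .
\]
With $m=1-|y|^2$, \eqref{Lxw} gives
\[
\cL f=\frac{1-(1+a\cdot y)f}{wb}+\frac{2\phi\,(1-mf)}{w^2},\qquad
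\Gamma(f,f)=\frac{2f-1-mf^2}{w^2}.
\]
Suppose that $|a|\leq1/4$ and $\phi\leq1/10$. Where $f\geq2$ we then have
$\cL f\leq(2\phi-\frac15)w^{-2}\leq0$. Where $2\leq f\leq3$ we have
$w\geq1/3$. Therefore
\[
\Lambda'\leq\phi\int\Theta''(f)\,\Gamma(f,f)\,d\nu
\leq C\int_{f\geq2}H\,dp\leq CY\leq C\eps .
\]

Fix $s$. By~\eqref{heating}, \eqref{aY} and~\eqref{small}, there is
$s_0\in[s-1,s]$ at which~\eqref{coef} holds. At that time
$\Lambda\leq C\eps$. As long as $|a|\leq1/4$ and $\phi\leq1/10$ on
$[s_0,s]$, we get successively $\Lambda\leq C\eps$, $\cD\leq C\eps$
and~\eqref{coef}. For small $\eps$, continuity shows that this persists up
to time $s$.

\medskip\noindent
{\it Step 2. Moments.}

Fix $s_1$ and an integer $1\leq\ell\leq7$. Let
\[
W=\frac{\xi^{\ell+2}}{(\xi+\lambda)^2},\qquad\lambda=\eps(1+s_1-s),\quad s\leq s_1 .
\]
By~\eqref{W}, \eqref{Lx}, \eqref{coef} and $w\leq2x$,
\[
(w\partial_s+\cL)W\leq W_\xi\,(C\eps x-\xi/2)\leq W_\xi\,(C\eps-\xi/4).
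\]
The right side is positive only where $\xi\leq C\eps$, and there
$w\geq1/4$. Hence
\[
(\partial_s+w^{-1}\cL)W\leq C\eps^\ell(1+s_1-s)^{-2}.
\]
At time $s_1$ we have $\xi^\ell\leq4W+\eps^\ell$. By~\eqref{super}, for
every $n$,
\[
\int\min\{\xi^\ell,n\}H(s_1)\,dp\leq C\eps^\ell+\int\min\{4W(s),n\}H(s)\,dp .
\]
As $s\to-\infty$, $W(s)\to0$ locally uniformly, and the family $H(s)$ is
tight. It follows that $\int\xi^\ell H\,dp\leq C\eps^\ell$ at all times.
Since $|k|^2\leq2x\xi$ and $w,1/w\leq2x$, we deduce
\begin{equation}\label{numoments}
\int(1+w^2)\,d\nu\leq C,\qquad\int|k|^{2i}\,d\nu\leq C\eps^i,\quad i=1,2,3 .
\end{equation}
Steps 1 and 2 also apply to the stationary solution $M$.
So~\eqref{numoments} holds for $d\nu_0=M\,dp/w$ as well.

\medskip\noindent
{\it Step 3. The entropy identity.}

Put $\alpha=1/\phi$ and
\[
h=\log\frac HM,\qquad g=\alpha_0\log x-\alpha\log b,\qquad
\mathcal H=\int hH\,dp,\qquad \mathcal I=\int\Gamma(h,h)\,d\nu .
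\]
Since $H$ is bounded and has energy $E$, both $\int H|\log H|\,dp$ and
$\mathcal H$ are bounded on $\R$. We claim that
\begin{equation}\label{entropy}
\mathcal H'=-\phi\int\Gamma(h,h-g)\,d\nu\qquad\text{for almost every }s .
\end{equation}
Indeed,
\[
(\partial_t-L^*)(H\log H)=\frac Hz\bigl[\Delta_\Hy\log b-\phi\,\Gamma(\log H,\log H)\bigr].
\]
Integrate against $\chi_R$, and use $|L\chi_R|\leq C/R$ and
$|\Delta_\Hy\log b|\leq3$. Letting $R\to\infty$, we see that $\mathcal I$
is locally integrable in time, and that
\[
\Big(\int H\log H\,dp\Big)'=\int\bigl[\Delta_\Hy\log b-\phi\,\Gamma(\log H,\log H)\bigr]d\nu .
\]
By Lemma~\ref{test}, $(\int H\log x\,dp)'=\int\cL\log x\,d\nu$. When
$\mathcal I<\infty$, we may integrate by parts to get
\[
\int\Delta_\Hy l\,d\nu=-\int\Gamma(l,\log H)\,d\nu,\qquad l=\log b,\ \log x .
\]
Combining these identities gives~\eqref{entropy}.

\medskip\noindent
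{\it Step 4. Control of $g$ by the conservation laws.}

Let $\hat\nu=\nu-\nu_0$. The functions $w$, $w\xi$ and $wk$ have zero
integral with respect to $\hat\nu$, because $H$ and $M$ have the same mass,
energy and momentum. Subtracting the identities~\eqref{consist} for $H$ and
$M$, we obtain
\begin{align*}
Na&=\int k\,(1-w)\,d\hat\nu,\\
3N(\phi-\eps)&=\int\bigl[\xi(1+x^{-1}-2w)+3\eps\,y\cdot k\bigr]d\hat\nu
-\int(b^{-1}-x^{-1})\,d\nu .
\end{align*}
Here $|1-w|\leq2|k|$ and $|\xi(1+x^{-1}-2w)|\leq3|k|^3$. The last integral
is at most $2|a|\int|k|\,d\nu\leq C\sqrt\eps\,|a|$ in absolute value.

Put $F=\sqrt{H/M}$, and let $\|\cdot\|$ be the norm of $L^2(\nu_0)$. Then
$d|\hat\nu|=|F-1|(F+1)\,d\nu_0$. By the Cauchy--Schwarz inequality
and~\eqref{numoments},
\begin{equation}\label{gain}
|a|+\frac{|\phi-\eps|}{\sqrt\eps}
\leq C\int\Big(\sqrt\eps\,|k|+|k|^2+\frac{|k|^3}{\sqrt\eps}\Big)d|\hat\nu|
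\leq C\eps\,\|F-1\| .
\end{equation}
Since $\|F-1\|\leq C$, it follows that $\phi\geq\eps/2$.

Lemma~\ref{poincare} gives $\|F-\bar F\|^2\leq C\eps\,\mathcal I$. The
identities $\int wF^2d\nu_0=\int w\,d\nu_0=1$ and~\eqref{numoments} give
\[
|1-\bar F^2|=\Big|\int w\,(F^2-\bar F^2)\,d\nu_0\Big|\leq C(1+\bar F)\|F-\bar F\| .
\]
Hence $\|F-1\|^2\leq C\eps\,\mathcal I$.

Now write $g=(\alpha_0-\alpha)\log x-\alpha\log(b/x)$. The gradient of
$\log x$ has length $\rho\leq|k|$, and that of $\log(b/x)$ has length at
most $C|a|$. By~\eqref{numoments} and~\eqref{gain},
\[
\int\Gamma(g,g)\,d\nu\leq\frac C{\eps^2}\Big(\frac{|\phi-\eps|^2}\eps+|a|^2\Big)
\leq C\|F-1\|^2\leq C\eps\,\mathcal I .
\]
For small $\eps$, \eqref{entropy} therefore gives
\[
\mathcal H'\leq-\tfrac12\phi\,\mathcal I\leq-c\|F-1\|^2 .
\]

Since $\mathcal H$ is bounded, there are times $s_n\to-\infty$ at which
$\|F-1\|\to0$. By compactness, $H(s_n)\to M$ in $L^1_1$. As the densities
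$H(s_n)$ are uniformly bounded, this implies $\mathcal H(s_n)\to0$. But
$\mathcal H$ is nonnegative and nonincreasing, so it vanishes identically.
Thus, $H=M$, which proves case (a).

%===========================================================
\subsection{Symmetric data with zero momentum}
%===========================================================

By uniqueness, $G(t)$ keeps the symmetry of $G_0$. The fixed space of the
symmetry has dimension at most one. After a rotation we may therefore
assume that $j(t)=j_1(t)e_1$. Put $u=\kappa j_1$. We return to the time
$t$, and $s$ now denotes an earlier value of it.

\medskip\noindent
{\it Step 1. A renewal equation for $u$.}

Let $L^0$ be the generator with coefficients $(\phi,0)$, and let
$S_{s,t}f=\E_{s,p}f(X_t)$ be its backward propagator. In polar coordinates
$p=r\omega$,
\[
L^0=\phi z\,\partial_r^2+\Big(\frac{2\phi}{rz}-\frac{\kappa r}z\Big)\partial_r
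+\frac\phi{r^2z}\Delta_{\mathbb S^2}.
\]
The skew product decomposition of $X_t$, with $r_t=|X_t|$, gives
\begin{equation}\label{skew}
S_{s,t}\bigl(F(r)\omega_1\bigr)=\omega_1\,g(r),\qquad
g(r)=\E_{s,r}\Big[F(r_t)\exp\Big(-\int_s^t\frac{2\phi\,dt'}{r_{t'}^2\langle X_{t'}\rangle}\Big)\Big].
\end{equation}
Two radial paths can be coupled so that they remain ordered, and
$1/(r^2z)$ decreases in $r$. So if $F$ is nonnegative and nondecreasing,
the same is true of $g$. In that case
\[
\partial_{p_1}(\omega_1g)=g'\omega_1^2+\frac gr(1-\omega_1^2)\geq0 .
\]
In particular, $S_{s,t}v_1$ and $S_{s,t}p_1$ have the sign of $p_1$ and are
nondecreasing in $p_1$. Since $L^0p_1=-\kappa v_1$,
\begin{equation}\label{Sp}
S_{s,T}p_1=p_1-\int_s^T\kappa(t)\,S_{s,t}v_1\,dt .
\end{equation}

We have $L=L^0+j_1(z\beta)^{-1}\partial_{p_1}$. Introduce the probability
measure $d\varpi_s=(\kappa z\beta)^{-1}G(s)\,dp$. For $f=v_1$ or $f=p_1$,
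Lemma~\ref{test} gives
\begin{equation}\label{duhamel}
\int fG(t)\,dp=\int(S_{s_0,t}f)\,G(s_0)\,dp
+\int_{s_0}^tu(s)\int\partial_{p_1}S_{s,t}f\,d\varpi_s\,ds .
\end{equation}
Taking $f=v_1$ and $s_0=0$, we obtain
\begin{equation}\label{renewal}
u(t)=u_0(t)+\int_0^tK(t,s)\,u(s)\,ds,
\end{equation}
where
\[
u_0(t)=\kappa(t)\int(S_{0,t}v_1)\,G_0\,dp,\qquad
K(t,s)=\kappa(t)\int\partial_{p_1}S_{s,t}v_1\,d\varpi_s\geq0 .
\]
By~\eqref{Sp} and its derivative in $p_1$,
\begin{equation}\label{mass}
\int_0^\infty|u_0|\,dt\leq\int|p_1|G_0\,dp\leq E,\qquad
\int_s^\infty K(t,s)\,dt\leq1 .
\end{equation}

We also need a lower bound for $K$ near the diagonal. For $t-s\leq1$, the
stochastic flow satisfies
\[
\E|X_t-p|\leq C\sqrt{z(t-s)},\qquad
\E|\partial_{p_1}X_t-e_1|\leq C\sqrt{t-s}.
\]
Since $\partial_{p_1}v_1\geq z^{-3}$, it follows that
$\partial_{p_1}S_{s,t}v_1\geq z^{-3}-C\sqrt{z(t-s)}$. Moreover,
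$\kappa\geq E^{-2}$ and
\[
\int z^{-3}d\varpi_s\geq\tfrac12E^{-5},\qquad \int\sqrt z\,d\varpi_s\leq C_E .
\]
Hence there are $c_E,\tau_E>0$ such that
\begin{equation}\label{Klower}
K(t,s)\geq c_E\qquad\text{for }0\leq t-s\leq\tau_E .
\end{equation}

\medskip\noindent
{\it Step 2. The current vanishes on $\Omega$.}

By~\eqref{renewal}, the function
\[
\delta(t)=|u_0(t)|+\int_0^tK(t,s)|u(s)|\,ds-|u(t)|
\]
is nonnegative. By~\eqref{mass}, $\int_0^\infty\delta\,dt\leq E$. For
$t\geq\tau_E$, \eqref{Klower} gives
\[
|u(t)|\geq c_E\int_{t-\tau_E}^t|u(s)|\,ds-\delta(t).
\]
Let $H\in\Omega$. Its current is parallel to $e_1$, and we denote by $u_H$
the function $u$ associated with it. Since $\delta$ is integrable and
$u_H$ is continuous, passing to the limit gives
\[
|u_H(t)|\geq c_E\int_{t-\tau_E}^t|u_H(s)|\,ds,\qquad t\in\R .
\]
Once $u_H$ is nonzero, it can therefore never vanish again. In particular,
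it does not take both signs. We may assume that $u_H\geq0$.

Now let $S_{s,t}$ and $\varpi_s$ refer to $H$. By~\eqref{Sp},
$|S_{s,t}p_1|$ is nonincreasing in $t$ and bounded by $z$. Also,
$\int_s^\infty|S_{s,t}v_1|\,dt\leq E^2z$. By~\eqref{skew} and
Proposition~\ref{moments}, for every $R>1$,
\[
|S_{s,t}p_1|\leq R\,|S_{s,t}v_1|+C_ER^{-\eta}z^{1+\eta}.
\]
Averaging in the final time, we get
\[
|S_{s,t}p_1|\leq\frac{E^2Rz}{t-s}+C_ER^{-\eta}z^{1+\eta}.
\]
Thus, $S_{s,t}p_1\to0$ locally uniformly as $s\to-\infty$. The energy tails
of $H$ are uniformly integrable, so $\int(S_{s,t}p_1)H(s)\,dp\to0$.

Apply~\eqref{duhamel} to $H$ with $f=p_1$, and let $s_0\to-\infty$. Since
$P=0$, we find
\[
0=\int_{-\infty}^tu_H(s)\int\partial_{p_1}S_{s,t}p_1\,d\varpi_s\,ds .
\]
The inner integral is nonnegative, and it tends to $1$ as $s\to t$. Hence
$u_H(t)=0$. We have shown that $j_H\equiv0$ for every $H\in\Omega$.

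\medskip\noindent
{\it Step 3. The diffusion coefficient is constant on $\Omega$.}

For $H\in\Omega$ we now have
\[
3\Phi_H=\int(1-z^{-2})H\,dp .
\]
Let $\alpha(t)=1/\Phi_H(t)$. By Lemma~\ref{limit}, this quantity attains a
maximum $\alpha^*>3$ over all $H\in\Omega$ and $t\in\R$. Let
$M^*=M_{\alpha^*,0}$, and let $U^*$ be the propagator with constant
coefficients $(1/\alpha^*,0)$.

The diffusion associated with $U^*$ is nonexplosive and locally uniformly
elliptic, hence strong Feller and irreducible. It has the invariant density
$M^*$. By Doob's theorem~\cite[Section~4.2]{DPZ}, its law converges to
$M^*$ in total variation. Since $U^*$ is an $L^1$ contraction,
\begin{equation}\label{doob}
\|U^*(t,0)f-M^*\|_{L^1}\to0\qquad\text{as }t\to\infty,
\end{equation}
uniformly for $f$ in compact sets of probability densities.

In the time $\tau=\int\Phi_H\,dt$, which ranges over $\R$, the particle
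energy satisfies
\[
dz=\bigl[3-\alpha\,(1-z^{-2})\bigr]d\tau+\sqrt{2(z-z^{-1})}\,dB_\tau .
\]
The drift is Lipschitz in $z$ and nonincreasing in $\alpha$, and the noise
coefficient is $\frac12$-H\"older. By the one-dimensional comparison
theorem~\cite[Chapter~VI, Theorem~1.1]{IW}, $z$ dominates the solution with
$\alpha\equiv\alpha^*$ and the same initial value. Let the initial time
tend to $-\infty$ and use~\eqref{doob}. We obtain
\begin{equation}\label{dominance}
\int F(z)H(t)\,dp\geq\int F(z)M^*\,dp
\end{equation}
for all bounded nondecreasing $F$, all $H\in\Omega$ and all $t$.

Two stochastically ordered laws coincide if they give the same finite mean
to some strictly increasing function. Where $\alpha=\alpha^*$, equality
holds in~\eqref{dominance} for $F=1-z^{-2}$. At that point $z$ has the same
law under $H(t)$ and $M^*$. Hence $M^*$ has energy $E$, and $M^*=M$ by
Lemma~\ref{equilibria}.

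It follows that $z$ has the same mean under $M$ and under every $H(t)$.
By~\eqref{dominance}, it has the same law, and so
$\Phi_H\equiv1/\alpha^*$. Thus, $H(t)=U^*(t,s)H(s)$ for all $s<t$. Letting
$s\to-\infty$ and using~\eqref{doob}, we conclude that $H=M$. This proves
case (b) and completes the proof of Theorem~\ref{thm3}.\qed

\begin{thebibliography}{99}

\bibitem{Angst} J.~Angst: Trends to equilibrium for a class of relativistic
diffusions. arXiv:1106.5867 (2011).

\bibitem{BL} S.~G.~Bobkov, M.~Ledoux: Weighted Poincar\'e-type inequalities
for Cauchy and other convex measures. Ann. Probab. {\bf 37} (2009).

\bibitem{C0} S.~Calogero: Exponential convergence to equilibrium for kinetic
Fokker--Planck equations. arXiv:1009.5086 (2010).

\bibitem{C1} S.~Calogero: Nonlinear diffusion in relativistic kinetic
theory. arXiv:2508.20147 (2025).

\bibitem{C2} S.~Calogero: Global well-posedness and regularization for a
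nonlinear relativistic Fokker--Planck equation. arXiv:2611.22381 (2026).

\bibitem{DPZ} G.~Da Prato, J.~Zabczyk: {\it Ergodicity for Infinite
Dimensional Systems}. Cambridge University Press (1996).

\bibitem{DFG} R.~Douc, G.~Fort, A.~Guillin: Subgeometric rates of
convergence of $f$-ergodic strong Markov processes. Stochastic Process.
Appl. {\bf 119} (2009).

\bibitem{IW} N.~Ikeda, S.~Watanabe: {\it Stochastic Differential Equations
and Diffusion Processes}, 2nd ed. North-Holland (1989).

\bibitem{KL} M.~Kiessling, C.~Lancellotti: The linear Fokker--Planck
equation for the Ornstein--Uhlenbeck process as an (almost) nonlinear
kinetic equation for an isolated $N$-particle system.
arXiv:math-ph/0503073 (2005).

\bibitem{Kunita} H.~Kunita: {\it Stochastic Flows and Stochastic
Differential Equations}. Cambridge University Press (1990).

\bibitem{Lieberman} G.~M.~Lieberman: {\it Second Order Parabolic
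Differential Equations}. World Scientific (1996).

\end{thebibliography}

\end{document}
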